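\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{proof}
\newcommand*{\limp}{\Rightarrow}
\newcommand*{\BL}{\textbf{BL}}
\newcommand*{\HBL}{\textbf{HBL}}
\newcommand*{\Luk}{\textbf{\L}}
\newcommand*{\LL}{\mathbf{L}}
\newcommand*{\Sat}{\mathcal{S}}
\newcommand*{\tp}{\mathrm{top}}
\newcommand*{\pf}{\noindent\textbf{Proof.} }
\newcommand*{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{\textbf{Hypersequent Calculi for Basic Logic and its Axiomatic Extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a cut-free calculus with the subformula property for H\'ajek's basic logic \BL. It uses ordinary hypersequents in the language of \BL\ and finitely many rules without side conditions. We then show that every axiomatic extension of \BL\ has an analytic hypersequent calculus, and that finitely many rules suffice exactly when the extension is finitely axiomatisable. Finite calculi are thus obtained for the logic of any class of continuous t-norms and for every axiomatic extension of \L ukasiewicz logic.
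\end{abstract}

\section{Introduction}

H\'ajek's basic logic \BL\ \cite{Haj} is the logic of all continuous t-norms and their residua \cite{CEGT}. Its axiomatic extensions include \L ukasiewicz logic \Luk, G\"odel logic, product logic, and the logic of each individual continuous t-norm. For the first three there are analytic hypersequent calculi. The calculus for G\"odel logic is due to Avron \cite{Avr}. Those for \Luk\ and product logic are due to Metcalfe, Olivetti and Gabbay \cite{MOG,MOGp}, who end \cite{MOG} by asking for a proof system for \BL.

The calculi found for \BL\ since then use richer means. Aguzzoli \cite{Agu} derives calculi for all logics of continuous t-norms from their semantics. Bova and Montagna \cite{BM}, building on the relational hypersequents of \cite{CFM}, give invertible rules for \BL. Their sequents come in infinitely many kinds, and the leaves of a proof are checked by a separate algorithm. Vetterlein \cite{Vet} gives an analytic relational hypersequent calculus for a conservative extension of \BL\ with an extra connective; see also \cite{Vet2}. The general method of \cite{CGT} for turning axioms into structural rules is unavailable, since it requires closure under completions, which fails for BL-algebras \cite{KL}. The lack of an analytic, syntactically based proof theory for \BL\ was noted again in \cite{LS}. To our knowledge no analytic calculus for \BL\ in ordinary hypersequents has been given.

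We provide one here. From \cite{MOG} we take the idea of reading the comma as an untruncated sum, computed outside the algebra of truth values. For \Luk\ this sum lives in one ordered group. For \BL\ we use a tower of ordered groups, in which an element absorbs everything of a lower level. All the rules of the calculus \textbf{G\L} of \cite{MOG} remain sound, except the left implication rule. We repair that rule with a second premise, and add one structural rule and two rules for conjunction. The resulting calculus \HBL\ is complete for \BL\ (Theorem \ref{thm:bl}). The proof builds a tower from an underivable hypersequent, and it controls this tower well enough to treat all axiomatic extensions of \BL\ at once. Each of them has an analytic calculus, which can be taken finite if and only if the logic is finitely axiomatisable (Theorems \ref{thm:ext} and \ref{thm:conv}).

Section 2 recalls \BL, and section 3 relates it to towers of ordered groups. Section 4 presents \HBL\ and proves it sound and complete. Section 5 treats the extensions, and section 6 compares the results with earlier work and states their limits.

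\section{Background}

\subsection{Preliminaries}

Formulae are built from propositional variables and $\bot$ using the binary connectives $\odot$ and $\limp$. An \emph{implication} is a formula with principal connective $\limp$. Capital Greek letters stand for finite, possibly empty, multisets of formulae, and the comma stands for multiset union.

\begin{definition}[Hypersequent]
A component is an expression $\Gamma\vdash\Delta$. A hypersequent is a finite multiset of components, written $\Gamma_1\vdash\Delta_1\mid\ldots\mid\Gamma_n\vdash\Delta_n$.
\end{definition}

A \emph{rule} is a schema with finitely many premises, in which each side of a component is a list of multiset metavariables and formula schemata. A metavariable $G$ for a side hypersequent may be shared by the premises and the conclusion. Axioms are rules with no premises. A rule has the \emph{subformula property} if, in every instance, each formula in a premise is a subformula of a formula in the conclusion. We call a rule \emph{analytic} if this holds for each formula other than $\bot$.

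An \emph{o-group} is a nontrivial totally ordered abelian group. We use two classical facts.
\begin{itemize}
\item A finite system of homogeneous linear equations and strict inequalities with integer coefficients that is solvable in some o-group is solvable in $\mathbb{Z}$ \cite{GK}.
\item Every set of words over a finite alphabet has finitely many minimal elements in the (scattered) subword order. This is Higman's lemma \cite{Hig}.
\end{itemize}

\subsection{Basic Logic}

\begin{definition}[Basic Logic, BL]
\BL\ has the rule of modus ponens and the axioms:
\[\begin{array}{ll}
(A\limp B)\limp((B\limp C)\limp(A\limp C)) & (A\odot B)\limp A\\
(A\odot(A\limp B))\limp(B\odot(B\limp A)) & (A\odot B)\limp(B\odot A)\\
(A\limp(B\limp C))\limp((A\odot B)\limp C) & \bot\limp A\\
((A\odot B)\limp C)\limp(A\limp(B\limp C)) & \\
((A\limp B)\limp C)\limp(((B\limp A)\limp C)\limp C) &
\end{array}\]
An axiomatic extension of \BL\ is obtained by adding any set of axiom schemata. It is finitely axiomatisable if a finite set gives the same theorems.
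\end{definition}

The algebras for \BL\ are called BL-algebras, and the totally ordered ones BL-chains.

\begin{theorem}[H\'ajek \cite{Haj}]\label{thm:hajek}
A formula is a theorem of an axiomatic extension $\LL$ of \BL\ iff it is valid in every BL-chain in which the axioms of $\LL$ are valid.
\end{theorem}

\section{Relating BL and Ordered Groups}

We measure degrees of \emph{falsity}: the value $0$ is truth, and larger values are less true. This reverses the sign convention of \cite{MOG}.

\begin{definition}[Tower]
A layer is a pair $(K,u)$ where $K$ is an o-group and $u$ is a positive element of $K$ or $\infty$. A tower $T$ is a family of layers $(K_i,u_i)$ indexed by a totally ordered set of levels, with a greatest level $\tp$, such that $u_\tp\neq\infty$.

The monoid $M(T)$ is the disjoint union of $\{0\}$ and the sets $K_i^{>0}$. We put $\ell(a)=i$ for $a\in K_i^{>0}$ and regard $\ell(0)$ as lying below all levels. Elements are ordered first by level and then by the order of $K_i$. Two elements of level $i$ are added in $K_i$; in all other cases $a+b=\max(a,b)$.

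The algebra $A(T)$ consists of $0$ and all $a\neq0$ with $a\le u_{\ell(a)}$. Its operations are given by $\bot=u_\tp$, $0\odot0=0$, $a\odot b=\min(a+b,u_{\ell(a+b)})$ if $a+b\neq 0$, and
\[
a\limp b=\begin{cases}0&\text{if } b\le a,\\ b-a&\text{if } a<b \text{ and }\ell(a)=\ell(b),\\ b&\text{if }\ell(a)<\ell(b).\end{cases}
\]
\end{definition}

The nontrivial BL-chains are the ordinal sums of totally ordered Wajsberg hoops with a bounded first summand \cite{AM}. Such a hoop is either the cone of an o-group or an interval of one \cite{BF,Cha}. In our notation these results read as follows.

\begin{theorem}[Aglian\`o and Montagna \cite{AM}]\label{thm:am}
Up to isomorphism and reversal of the order, the nontrivial BL-chains are exactly the algebras $A(T)$.
\end{theorem}

A \emph{valuation} $v$ in $T$ is a homomorphism from formulae to $A(T)$, and $\phi$ is \emph{valid} in $T$ if $v(\phi)=0$ for all $v$. An \emph{$\LL$-tower} is a tower in which the axioms of $\LL$ are valid.

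For $x\in M(T)$ with $\ell(x)\le i$, let $\pi_i(x)\in K_i$ be $x$ if $\ell(x)=i$ and $0$ otherwise. The map $\pi_i$ is additive, and
\begin{equation}\label{eq:pi}
x<y \iff \pi_i(x)<\pi_i(y)\qquad\text{whenever }\max(\ell(x),\ell(y))=i.
\end{equation}

\begin{lemma}\label{lem:arith}
The following hold in $M(T)$.
\begin{enumerate}
\item[(i)] Addition is monotone. Hence $a+c<b+c$ implies $a<b$.
\item[(ii)] If $a<b$ and $\ell(c)\le\ell(b)$, then $a+c<b+c$.
\item[(iii)] If $a<b$ and $\ell(c)<\ell(b)$, then $a+c<b$.
\item[(iv)] If $a<b$ and $c<d$, then $a+c<b+d$.
\item[(v)] $a<a+c$ iff $c\neq0$ and $\ell(a)\le\ell(c)$.
\item[(vi)] For $a,b\in A(T)$ we have $b\le a+(a\limp b)$. If $a<b$, then equality holds and $\ell(a\limp b)=\ell(b)$.
\end{enumerate}
\end{lemma}
\pf For (i)--(iii) and (v), apply (\ref{eq:pi}) at the highest level involved. For (iv) we may assume $\ell(d)\le\ell(b)$, and then $a+c\le a+d<b+d$. Part (vi) follows from the definition of $\limp$. \qed

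\section{A Hypersequent Calculus for BL}

\subsection{The Calculus HBL}

\begin{definition}[Interpretation of Hypersequents]
For a valuation $v$ in $T$, let $v(\Gamma)$ be the sum in $M(T)$ of the values of the members of $\Gamma$. A component $\Gamma\vdash\Delta$ is true under $v$ if $v(\Gamma)\ge v(\Delta)$, and a hypersequent is true if one of its components is. We write $\models_\LL G$ if $G$ is true under all valuations in all $\LL$-towers. A rule is sound in $T$ if each of its instances preserves truth under each valuation in $T$.
\end{definition}

By Theorems \ref{thm:hajek} and \ref{thm:am}, $\models_\LL(\vdash\phi)$ iff $\phi$ is a theorem of $\LL$.

\begin{definition}[HBL]
\HBL\ consists of the following.\\[1ex]
Axioms
\[
(ID)\ \ A\vdash A\qquad\qquad(\Lambda)\ \ \vdash\qquad\qquad(\bot)\ \ \bot\vdash A
\]
Structural rules
\[
\infer[(EW)]{G\mid\Gamma\vdash\Delta}{G}\qquad
\infer[(EC)]{G\mid\Gamma\vdash\Delta}{G\mid\Gamma\vdash\Delta\mid\Gamma\vdash\Delta}\qquad
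\infer[(IW)]{G\mid\Gamma,A\vdash\Delta}{G\mid\Gamma\vdash\Delta}
\]
\[
\infer[(S)]{G\mid\Gamma\vdash\Delta\mid\Sigma\vdash\Pi}{G\mid\Gamma,\Sigma\vdash\Delta,\Pi}\qquad
\infer[(M)]{G\mid\Gamma,\Sigma\vdash\Delta,\Pi}{G\mid\Gamma\vdash\Delta & G\mid\Sigma\vdash\Pi}
\]
\[
\infer[(LV)]{G\mid\Sigma\vdash\Pi\mid\Gamma\vdash\Delta}{G\mid\Sigma,\Delta\vdash\Pi & G\mid\Gamma,\Pi\vdash\Delta,\Pi}
\]
Logical rules
\[
\infer[(\limp,l)]{G\mid\Gamma,A\limp B\vdash\Delta}{G\mid\Gamma,B\vdash A,\Delta & G\mid\Delta\vdash A}\qquad
\infer[(\limp,r)]{G\mid\Gamma\vdash A\limp B,\Delta}{G\mid\Gamma,A\vdash B,\Delta & G\mid\Gamma\vdash\Delta}
\]
\[
\infer[(\odot,l)]{G\mid\Gamma,A\odot B\vdash C,\Delta}{G\mid\Gamma,A,B\vdash C,\Delta & G\mid\Gamma\vdash\Delta}\qquad
\infer[(\odot,r)]{G\mid\Gamma\vdash A\odot B,\Delta}{G\mid\Gamma\vdash A,B,\Delta}
\]
The restricted calculus $\HBL_r$ requires in addition that no member of $\Delta,\Sigma,\Pi$ in $(LV)$, and no member of $\Delta$ in $(\limp,l)$, is an implication.
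\end{definition}

Every rule has the subformula property. The axioms, the first five structural rules and $(\limp,r)$ are those of \textbf{G\L} \cite{MOG}. Deleting $(LV)$, the rules for $\odot$ and the right premise of $(\limp,l)$ leaves \textbf{G\L}, up to an inessential variant of its left implication rule.

\begin{example}
Since $A,B\vdash A,B$ follows from $(ID)$ and $(M)$, we can derive $A,A\limp B\vdash B$:
\[
\infer[(EC)]{A,A\limp B\vdash B}{
 \infer[(\limp,l)]{A,A\limp B\vdash B\mid A,A\limp B\vdash B}{
  \infer[(EW)]{A,A\limp B\vdash B\mid A,B\vdash A,B}{A,B\vdash A,B}
  &
  \infer[(IW)]{A,A\limp B\vdash B\mid B\vdash A}{
    \infer[(S)]{A\vdash B\mid B\vdash A}{A,B\vdash A,B}}}}
\]
The divisibility law is then obtained as follows:
\[
\infer[(\odot,l)]{A\odot(A\limp B)\vdash B\odot(B\limp A)}{
 \infer[(\odot,r)]{A,A\limp B\vdash B\odot(B\limp A)}{
  \infer[(\limp,r)]{A,A\limp B\vdash B,B\limp A}{
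   \infer[(IW)]{A,A\limp B,B\vdash A,B}{A,B\vdash A,B} & A,A\limp B\vdash B}}
 & \vdash}
\]
\end{example}

\begin{theorem}[Soundness of HBL]\label{thm:sound}
The rules of \HBL\ are sound in every tower.
\end{theorem}
\pf The axioms are true, $\bot$ being the largest element of $A(T)$. The rules $(EW)$ and $(EC)$ are clear. Monotonicity gives $(IW)$, $(M)$ and $(\odot,r)$, and Lemma \ref{lem:arith}(iv) gives $(S)$. For the others we assume that the conclusion is false and find a false premise. Lower case letters denote values, with $\sigma=v(\Sigma)$ and $\rho=v(\Pi)$, and roman numerals refer to Lemma \ref{lem:arith}.
\begin{itemize}
\item $(LV)$. We have $\sigma<\rho$ and $\gamma<\delta$. If $\ell(\delta)<\ell(\rho)$, then $\sigma+\delta<\rho$ by (iii). Otherwise $\gamma+\rho<\delta+\rho$ by (ii).
\item $(\limp,l)$. We have $\gamma+(a\limp b)<\delta$. If the right premise is true, then $a\le\delta$, so $\gamma+b\le\gamma+(a\limp b)+a<\delta+a$ by (vi) and (ii).
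\item $(\limp,r)$. We have $\gamma<(a\limp b)+\delta$. If $b\le a$, then $\gamma<\delta$. Otherwise $\ell(a)\le\ell(a\limp b)$, and $\gamma+a<a+(a\limp b)+\delta=b+\delta$ by (ii) and (vi).
\item $(\odot,l)$. We have $\gamma+(a\odot b)<c+\delta$. If the left premise is true, then $a\odot b\neq a+b$, so $a\odot b=u_i$ where $i=\ell(a+b)$. Moreover $\ell(c+\delta)\le i$, since otherwise (iii) would make the left premise false. Hence $c\le u_i$, so $\gamma+c<c+\delta$ and $\gamma<\delta$. \qed
\end{itemize}

\subsection{Completeness}\label{sec:comp}

We use the familiar method of extending an underivable hypersequent to a maximal one; see e.g.\ \cite{LA}. Fix a calculus that contains $\HBL_r$, a nonempty hypersequent $G_0$ not derivable in it, and the finite set $F$ consisting of $\bot$ and the subformulae of $G_0$. In this subsection all formulae belong to $F$.

Call a set of components \emph{open} if no hypersequent formed from its members is derivable. By $(EW)$ and $(EC)$ the components of $G_0$ form an open set. Extend it by Zorn's lemma to a maximal open set $\Sat$, and write $\Gamma\prec\Delta$ for $(\Gamma\vdash\Delta)\in\Sat$.

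\begin{lemma}[Closure]\label{lem:clos}
Let $s_1,\ldots,s_n$ $(n\ge0)$ be components, and suppose that $G\mid H$ is derivable from $G\mid s_1,\ldots,G\mid s_n$ for every $G$. If all components of $H$ are in $\Sat$, then some $s_j$ is in $\Sat$.
\end{lemma}
\pf Otherwise, by maximality, $(EW)$ and $(EC)$, there is a single $G$ formed from members of $\Sat$ such that every $G\mid s_j$ is derivable. Then $G\mid H$ is derivable, contradicting openness. \qed

Applied to the axioms and structural rules, the lemma gives:
\begin{enumerate}
\item[(a)] If $\Gamma,\Theta\prec\Delta$, then $\Gamma\prec\Delta$.
\item[(b)] If $\Gamma\prec\Delta$ and $\Sigma\prec\Pi$, then $\Gamma,\Sigma\prec\Delta,\Pi$.
\item[(c)] If $\Gamma,\Sigma\prec\Delta,\Pi$, then $\Gamma\prec\Delta$ or $\Sigma\prec\Pi$.
\item[(d)] $\Theta\not\prec\Theta$ and $\bot\not\prec A$. So by (c) we may \emph{cancel}: $\Gamma,\Theta\prec\Delta,\Theta$ implies $\Gamma\prec\Delta$.
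\item[(e)] If $\Sigma\prec\Pi$ and $\Gamma\prec\Delta$, and no member of $\Delta,\Sigma,\Pi$ is an implication, then $\Sigma,\Delta\prec\Pi$ or $\Gamma,\Pi\prec\Delta,\Pi$.
\end{enumerate}

Let $R$ be the set of $X\in F$ such that $\emptyset\prec X$ and $X$ is not an implication. This set is nonempty. Indeed, (a), (c) and (d) applied to a component of $G_0$ give $\emptyset\prec X$ for some $X$, and $\emptyset\prec A\limp B$ implies $A\prec B$ by $(\limp,r)$, hence $\emptyset\prec B$. An \emph{$R$-multiset} is a multiset of members of $R$. By (b), members of $R$ may always be added to the right of $\prec$. For $X,Y\in R$ we put
\[X\sqsubseteq Y\quad\text{iff}\quad X\prec X,Y.\]

\begin{lemma}[Levels]\label{lem:lev}
The relation $\sqsubseteq$ is a total preorder on $R$. Call its equivalence classes levels, let $\ell(\Delta)$ be the highest level of a member of $\Delta$, and regard $\ell(\emptyset)$ as lying below all levels. Then for $X\in R$, $R$-multisets $\Delta,\Sigma,\Pi$, and any $\Gamma$:
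\begin{enumerate}
\item[(i)] $X\prec X,\Delta$ iff $\ell(X)\le\ell(\Delta)$.
\item[(ii)] If $\Gamma\prec\Delta$ and $\ell(X)\le\ell(\Delta)$, then $\Gamma,X\prec\Delta,X$.
\item[(iii)] If $\Gamma,X\prec\Delta$, then $\ell(X)\le\ell(\Delta)$.
\item[(iv)] If $\Sigma\prec\Pi$ and $\ell(X)<\ell(\Pi)$, then $\Sigma,X\prec\Pi$.
\end{enumerate}
\end{lemma}
\pf We first show, for every $R$-multiset $\Delta$, that
\begin{equation}\label{eq:carry}
\Gamma\prec\Delta\ \text{ and }\ X\prec X,\Delta\quad\text{imply}\quad\Gamma,X\prec\Delta,X.
\end{equation}
Apply (e) with $X\vdash X,\Delta$ as $\Sigma\vdash\Pi$. The first alternative, $X,\Delta\prec X,\Delta$, is impossible. In the second we cancel $\Delta$.

Next we show that
\begin{equation}\label{eq:some}
X\prec X,\Delta\quad\text{iff}\quad X\sqsubseteq Y\text{ for some }Y\in\Delta.
\end{equation}
From right to left this is (b). Conversely, let $\Delta=Y_1,\ldots,Y_n$, where $n\ge1$ by (d), and write $kX$ for $k$ copies of $X$. We have $X\prec X,kX,\Delta$ for all $k$. So repeated use of (\ref{eq:carry}) gives $nX\prec nX,\Delta$, and (c) gives $X\prec X,Y_j$ for some $j$.

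For $X,Y\in R$, applying (e) to $\emptyset\prec X$ and $\emptyset\prec Y$ gives $Y\prec X$ or $X\sqsubseteq Y$. The former implies $Y\sqsubseteq X$ by (b). Thus $\sqsubseteq$ is total and reflexive. If $X\sqsubseteq Y\sqsubseteq Z$, then $Y\prec Y,Z$ and $X\prec X,Y,Z$. So $Y,X\prec Y,Z,X$ by (\ref{eq:carry}), and cancelling $Y$ gives $X\sqsubseteq Z$.

Now (i) is (\ref{eq:some}), and (ii) follows from (i) and (\ref{eq:carry}). In (iii), (a) and (b) give $X\prec X,\Delta$. For (iv), apply (e) to $\Sigma\prec\Pi$ and $\emptyset\prec X$. The second alternative, $\Pi\prec X,\Pi$, would give $Y\sqsubseteq X$ for every $Y\in\Pi$ by cancellation. So the first alternative holds. \qed

We now attach an o-group to each level $i$. Let $R_i$ be the set of members of $R$ of level $i$, and let $P_i\subseteq\mathbb{Z}^{R_i}$ consist of the differences $\Delta-\Gamma$ of $R_i$-multisets with $\Gamma\prec\Delta$. If $\Gamma\prec\Delta$, then $\Delta\neq\emptyset$. So by cancellation and Lemma \ref{lem:lev}(ii), whether $\Gamma\prec\Delta$ holds depends only on $\Delta-\Gamma$. By (b), (c) and (d), the set $P_i$ is closed under addition, so is its complement, and $0\notin P_i$.

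It follows that $N_i=\{z: z\notin P_i,\ -z\notin P_i\}$ is a subgroup. Also $P_i+N_i\subseteq P_i$, since $z=(z+y)+(-y)$. Hence $K_i=\mathbb{Z}^{R_i}/N_i$ is an o-group whose positive elements are the classes of the members of $P_i$.

Let $M$ be the monoid formed from the groups $K_i$ as in section 3. For $X\in R_i$ let $w(X)\in K_i^{>0}$ be the class of $X$, and extend $w$ to $R$-multisets by addition in $M$.

\begin{proposition}\label{prop:exact}
\mbox{}
\begin{enumerate}
\item[(i)] For $R$-multisets $\Gamma,\Delta$ we have $\Gamma\prec\Delta$ iff $w(\Gamma)<w(\Delta)$.
\item[(ii)] For each $a\in M$ there are $R$-multisets $\Sigma,\Pi$, all of whose members have level $\ell(a)$, such that $a+w(\Sigma)=w(\Pi)$.
\end{enumerate}
\end{proposition}
\pf (i) If $\Gamma$ and $\Delta$ are empty, both sides fail. Otherwise let $Y$ be a member of $\Gamma,\Delta$ of highest level, say $i$. Write $\Gamma=\Gamma_i,\Gamma'$ and $\Delta=\Delta_i,\Delta'$, separating the members of level $i$ from the rest. By (\ref{eq:pi}) and the definition of $K_i$, it suffices to show that $\Gamma\prec\Delta$ iff $\Gamma_i\prec\Delta_i$.

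If $\Gamma_i\prec\Delta_i$, we add $\Gamma'$ by Lemma \ref{lem:lev}(iv) and $\Delta'$ by (b). If $\Gamma\prec\Delta$, then $\ell(\Delta)=i$ by Lemma \ref{lem:lev}(iii). So $\Gamma_i,Y\prec\Delta_i,\Delta',Y$ by (a) and Lemma \ref{lem:lev}(ii). Since $Y\not\prec Y,\Delta'$ by Lemma \ref{lem:lev}(i), (c) gives $\Gamma_i\prec\Delta_i$.

(ii) For $a=0$ take both multisets empty. Otherwise use the fact that $w(R_i)$ generates $K_i$. \qed

It remains to choose the bounds $u_i$. We keep some freedom here for use in section 5.

\begin{definition}[Marked Level, Completion]
Let $c_i$ be the largest value of $w$ on $R_i$, attained at $U_i\in R_i$. The level $i$ is marked if it is the top level, or if
\[\Gamma,A\odot B\prec\Delta\qquad\text{and}\qquad\Gamma,A,B\not\prec\Delta\]
for some $A\odot B\in F$, some $\Gamma$, and some $R$-multiset $\Delta$ with $\ell(\Delta)=i$. A completion of $\Sat$ is a tower with layers $(K_i,u_i)$ such that $u_i\ge c_i$ for all $i$, and $u_i=c_i$ for marked $i$.
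\end{definition}

\begin{proposition}\label{prop:truth}
Let $T$ be a completion of $\Sat$, and let $v$ be the valuation in $T$ with $v(p)=w(p)$ for variables $p\in R$ and $v(p)=0$ for all other variables. Then for all $R$-multisets $\Gamma,\Delta$ and all $\Theta,\Xi$,
\[\Gamma,\Theta\prec\Delta,\Xi\quad\text{implies}\quad w(\Gamma)+v(\Theta)<w(\Delta)+v(\Xi).\]
In particular $G_0$ is false under $v$.
\end{proposition}
\pf We use induction on the number of symbols in $\Theta,\Xi$, simultaneously for all $\Gamma,\Delta$. The base case is Proposition \ref{prop:exact}(i). When $X$ is $A\limp B$ or $A\odot B$ below, we write $a=v(A)$ and $b=v(B)$.

\medskip\noindent
\emph{Case 1: $\Xi=X,\Xi'$.} Put $\gamma=w(\Gamma)+v(\Theta)$, $\delta=w(\Delta)+v(\Xi')$ and $x=v(X)$. We need $\gamma<\delta+x$.
\begin{itemize}
\item $X=A\limp B$. Closure under $(\limp,r)$ and the induction hypothesis give $\gamma<\delta$ or $\gamma+a<b+\delta\le a+x+\delta$. Either suffices.
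\item $X$ is not an implication and $X\notin R$. Then $\emptyset\not\prec X$, so we can delete $X$ by (c), and induction gives $\gamma<\delta$.
\item $X\in R$. Moving $X$ from $\Xi$ to $\Delta$ gives $\gamma<\delta+w(X)$ by induction. So it suffices to show $w(X)\le x$. This is clear for variables, and for $\bot$ since $v(\bot)=c_\tp$.

Let $X=A\odot B$, and choose $\Sigma,\Pi$ with $(a+b)+w(\Sigma)=w(\Pi)$ by Proposition \ref{prop:exact}(ii). If $a+b<w(X)$, then $w(\Pi)<w(X)+w(\Sigma)$ by Lemma \ref{lem:arith}(ii), so $\Pi\prec X,\Sigma$. Closure under $(\odot,r)$ and induction then give $w(\Pi)<a+b+w(\Sigma)$, which is false. So $w(X)\le a+b$. As $w(X)$ does not exceed the bound of its own level, $w(X)\le a\odot b$.
\end{itemize}

\noindent
\emph{Case 2: $\Xi=\emptyset$ and $\Theta=X,\Theta'$.} Put $\gamma=w(\Gamma)+v(\Theta')$, $\delta=w(\Delta)$ and $x=v(X)$. We need $\gamma+x<\delta$. By (a) and induction, $\gamma<\delta$. So if $\ell(x)<\ell(\delta)$ we are done by Lemma \ref{lem:arith}(iii).

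Suppose next that $\ell(x)=\ell(\delta)=i$. Then $x\neq0$, and by Lemma \ref{lem:lev}(ii) we may add members of $R$ of level at most $i$ to both sides of $\Gamma,\Theta',X\prec\Delta$.
\begin{itemize}
\item $X$ is a variable. Then $X\in R$ and $x=w(X)$, so we move $X$ to $\Gamma$ and use induction.
\item $X=\bot$. Then $x=c_i$, and $\Gamma,\Theta',\bot,U_i\prec\Delta,U_i$. Since $\bot\not\prec U_i$, (c) gives $\Gamma,\Theta',U_i\prec\Delta$. Hence $\gamma+c_i<\delta$ by induction.
\item $X=A\limp B$. Then $a<b=a+x$ and $\ell(a)\le i$. By Proposition \ref{prop:exact}(ii) there is an $R$-multiset $\Pi$ with $\ell(\Pi)\le i$ and $w(\Pi)\ge a$. We have $\Gamma,\Theta',X,\Pi\prec\Delta,\Pi$, so closure under $(\limp,l)$ gives
\[\Delta,\Pi\prec A\qquad\text{or}\qquad\Gamma,\Theta',\Pi,B\prec A,\Delta,\Pi.\]
By induction the first would give $\delta+w(\Pi)<a$, which is false. In the second we cancel $\Pi$ and obtain $\gamma+b<\delta+a$ by induction. Since $b=x+a$, it follows that $\gamma+x<\delta$.
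\item $X=A\odot B$. If $\Gamma,\Theta',A,B\prec\Delta$, then $\gamma+x\le\gamma+a+b<\delta$ by induction. Otherwise $i$ is marked, so $x\le c_i$. Apply closure under $(\odot,l)$ to $\Gamma,\Theta',U_i,X\prec U_i,\Delta$. The left premise is not in $\Sat$, as we see by cancelling $U_i$. So $\Gamma,\Theta',U_i\prec\Delta$, and $\gamma+c_i<\delta$ by induction.
\end{itemize}

Finally, suppose that $\ell(x)>\ell(\delta)$. Choose $\Sigma,\Pi$ with $x+w(\Sigma)=w(\Pi)$ by Proposition \ref{prop:exact}(ii). Then $\Sigma\prec\Pi$, so $\Gamma,\Sigma,\Theta\prec\Delta,\Pi$ by (b). The right side now has level $\ell(x)$ and $\Theta$ is unchanged, so the argument just given applies. It yields
\[\gamma+w(\Sigma)+x<\delta+w(\Pi)=w(\Pi),\]
which is absurd. So this case does not occur.

For the last assertion, take $\Gamma=\Delta=\emptyset$ and let $\Theta\vdash\Xi$ range over the components of $G_0$. \qed

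\begin{theorem}[Soundness and Completeness of HBL]\label{thm:bl}
The following are equivalent: (1) $\models_{\mathbf{BL}}G$. (2) $G$ is derivable in $\HBL_r$. (3) $G$ is derivable in \HBL. In particular, $\phi$ is a theorem of \BL\ iff $\vdash\phi$ is derivable in \HBL.
\end{theorem}
\pf Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{thm:sound}. If (2) fails, apply Proposition \ref{prop:truth} to the completion with $u_i=c_i$ for all $i$. \qed

\begin{corollary}
The following cut rule is admissible in \HBL:
\[\infer{G\mid\Gamma,\Sigma\vdash\Delta,\Pi}{G\mid\Gamma,A\vdash\Delta & G\mid\Sigma\vdash A,\Pi}\]
\end{corollary}
\pf It is sound in every tower, by monotonicity of addition. \qed

\section{Hypersequent Calculi for Extensions of BL}

Throughout this section we add to \HBL\ the analytic rule
\[\infer[(\bot^+)]{G}{G\mid{}\vdash\bot}\]
which is sound in every tower. In the construction of section \ref{sec:comp} it gives $\bot\in R$. By (d) and Proposition \ref{prop:exact}(i), $w(\bot)=c_\tp$.

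To prove a calculus complete for $\LL$, it is enough by Proposition \ref{prop:truth} to show that $\Sat$ always has a completion that is an $\LL$-tower.

\begin{example}
For familiar logics one rule suffices.
\begin{itemize}
\item The towers for \Luk\ are those with one level. Add the rule that infers $G\mid{}\vdash A$ from $G\mid\bot\vdash\bot,A$. It is sound in these towers and forces $\bot\sqsubseteq X$ for all $X\in R$.
\item The towers for G\"odel logic are those in which each interval $(0,u_i]$ is a singleton. Add the axiom $A\vdash B\mid B\vdash A,B$, which is true in these towers. By Proposition \ref{prop:exact}(i) it forces $w$ to be constant on each $R_i$. So $K_i=\mathbb{Z}c_i$, and we take $u_i=c_i$.
\item Strict basic logic requires a singleton only at the top level. Add the same axiom with $B=\bot$.
\end{itemize}
\end{example}

\subsection{Types of Layers}

Fix a formula $\phi$ with $n$ subformulae. We show that the validity of $\phi$ in a tower depends on a finite amount of information about each layer.

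\begin{definition}[Pattern, Type]
Consider the linear forms $f(y_1,\ldots,y_n,z)$ with integer coefficients whose absolute values sum to at most $3$. Let $(K,u)$ be a layer, and let $a_1,\ldots,a_n\in K$ satisfy $0<a_k\le u$. The pattern of this tuple assigns to each form $f$ the sign $(-,0$ or $+)$ of $f(a_1,\ldots,a_n,u)$. If $u=\infty$ and $z$ has a nonzero coefficient in $f$, the sign is that of this coefficient. The type $\tau(K,u)$ is the set of patterns of all such tuples.
\end{definition}

There are finitely many patterns, and hence finitely many types.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $T$ and $T'$ be towers, and let $h$ be a strictly increasing map from the levels of $T$ to those of $T'$ that preserves the top level. Suppose that $\tau(K_i,u_i)\subseteq\tau(K'_{h(i)},u'_{h(i)})$ for all $i$. If $\phi$ is valid in $T'$, then it is valid in $T$.
\end{lemma}
\pf Take a valuation $v$ in $T$. For each level $i$ containing values of subformulae of $\phi$, list these values as an $n$-tuple, with repetitions if needed. Map them to a tuple with the same pattern at level $h(i)$ of $T'$, and map $0$ to $0$.

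For $a,b,c$ of one level, the pattern decides the relations $a<b$, $c=b-a$, $c=\min(a+b,u)$ and $a=u$. When one argument is $0$, or the arguments have different levels, the operations are determined by the order of levels. So our map is injective and preserves every operation used in computing $v(\phi)$. Hence it sends $v(\phi)$ to a value of $\phi$ in $T'$, and $v(\phi)=0$. \qed

Choose an integer $N$ such that every pattern in $\tau(\mathbb{Z},\infty)$ is attained by a tuple with entries less than $N/3$. Call a layer $(K,u)$ \emph{large} if $Nd\le u$ for some $d>0$ in $K$. This includes the case $u=\infty$.

\begin{lemma}\label{lem:size}
\mbox{}
\begin{enumerate}
\item[(i)] If $(K',u')$ is large, then $\tau(K,\infty)\subseteq\tau(K',u')$ for every o-group $K$.
\item[(ii)] Let $c>0$ in an o-group, and suppose that there is a largest integer $m$ such that $md\le c$ for some $d>0$. Then $(0,c]=\{d,2d,\ldots,md\}$ for such a $d$.
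\end{enumerate}
\end{lemma}
\pf (i) By the first fact of section 2.1, a pattern in $\tau(K,\infty)$ belongs to $\tau(\mathbb{Z},\infty)$. Take a tuple for it with entries less than $N/3$, and multiply by some $d>0$ with $Nd\le u'$. Forms without $z$ keep their signs, and in the other forms the $z$-term dominates.

(ii) If $0<a_1<\cdots<a_{m+1}\le c$, then the least $d'$ among $a_1,a_2-a_1,\ldots,a_{m+1}-a_m$ satisfies $(m+1)d'\le c$. So $(0,c]$ has at most $m$ elements. \qed

\begin{definition}[Forbidden Word]
A letter is either a number in $\{1,\ldots,N\}$ or the type of a layer with finite bound. A word is a nonempty sequence $\lambda_1\ldots\lambda_r$ of letters whose last letter is a type. A tower realises this word if it has levels $i_1<\cdots<i_r=\tp$ such that for each $j$:
\begin{itemize}
\item if $\lambda_j$ is a type, then $\lambda_j\subseteq\tau(K_{i_j},u_{i_j})$;
\item if $\lambda_j$ is a number $m$, then $md\le u_{i_j}$ for some $d>0$ in $K_{i_j}$.
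\end{itemize}
A word is forbidden if no tower in which $\phi$ is valid realises it.
\end{definition}

Apply Higman's lemma once for each possible last letter. This gives a finite set $W_\phi$ of forbidden words such that every forbidden word $\lambda_1\ldots\lambda_r$ has a subword that lies in $W_\phi$ and includes position $r$.

\subsection{The Calculi}

We turn a word into a rule by writing down conditions that express its realisation. A \emph{condition} is $\Gamma<\Delta$, asserting that $\Gamma\vdash\Delta$ is false, or $\Gamma\ge\Delta$, asserting that it is true.

Linear constraints inside one layer are expressed as follows. Suppose that $C$ has a value of level $i$, and that we are given linear equations and inequalities with integer coefficients in $C$ and some multiset metavariables. To \emph{state them at $C$}, write the condition $\Pi<\Pi,C$ for each of these metavariables $\Pi$. Then split each equation into two inequalities, move negative terms to the opposite side, and add one copy of $C$ to both sides of each inequality. By Lemma \ref{lem:arith}(v) and (\ref{eq:pi}), the resulting conditions hold iff all the multisets have level at most $i$ and the given constraints hold in $K_i$ for the images of the values under $\pi_i$.

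\begin{definition}[The Rule of a Word]\label{def:rule}
Given a word $\lambda_1\ldots\lambda_r$, take formula metavariables $C_1,\ldots,C_{r-1}$ and put $C_r=\bot$. Form the following conditions, with all other metavariables chosen afresh each time.
\begin{enumerate}
\item[(1)] $\emptyset<C_j$ for $j\le r$, and $C_{j+1}\ge C_j,C_{j+1}$ for $j<r$.
\item[(2)] For each $j<r$ such that $\lambda_j$ is a type:
\[\Gamma,A\odot B<\Delta;\quad\ \Gamma,A,B\ge\Delta;\quad\ C_j<C_j,\Delta;\quad\ \Delta<\Delta,C_j;\quad\ C_j\ge A\odot B.\]
\item[(3)] For each $j$ such that $\lambda_j$ is a type, and each pattern in $\lambda_j$: state at $C_j$ that every form $f(\Pi_1-\Sigma_1,\ldots,\Pi_n-\Sigma_n,C_j)$ has the sign given by the pattern.
\item[(4)] For each $j$ such that $\lambda_j$ is a number $m$: state at $C_j$ that $\Pi-\Sigma>0$ and $m(\Pi-\Sigma)\le C_j$.
\end{enumerate}
The rule of the word has one premise $G\mid\Gamma\vdash\Delta$ for each condition $\Gamma\ge\Delta$. Its conclusion consists of $G$ and one component $\Gamma\vdash\Delta$ for each condition $\Gamma<\Delta$.
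\end{definition}

Each multiset metavariable, each $C_j$ and each $A\odot B$ occurs in a strict condition. So the rule has the subformula property.

\begin{proposition}\label{prop:rulesound}
The rule of a word is sound in every tower that does not realise the word.
\end{proposition}
\pf If a valuation $v$ makes the premises true and the conclusion false, then it satisfies all the conditions. By (1), the levels $i_j$ of the values $v(C_j)$ satisfy $i_1<\cdots<i_r=\tp$.

We claim that $v(C_j)=u_{i_j}$ whenever $\lambda_j$ is a type. This is clear for $j=r$. For $j<r$, (2) gives $\gamma+(a\odot b)<\delta\le\gamma+a+b$. So $a\odot b=u_i$, where $i=\ell(a+b)$. We have $i\le\ell(\delta)$ since $u_i<\delta$, and $i\ge\ell(\delta)$ by Lemma \ref{lem:arith}(iii). The third and fourth conditions of (2) give $i=i_j$, and the fifth gives $v(C_j)=u_i$.

Now (3) supplies a tuple at level $i_j$ for each pattern in $\lambda_j$, and (4) supplies $d>0$ with $md\le v(C_j)\le u_{i_j}$. So the tower realises the word. \qed

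\begin{proposition}\label{prop:completion}
Suppose that the calculus of section \ref{sec:comp} contains $(\bot^+)$ and the rules of all words in $W_\phi$. Then $\Sat$ has a completion in which $\phi$ is valid. It can be chosen so that at each unmarked level, either $u_i=\infty$ or $K_i$ is cyclic.
\end{proposition}
\pf Assign a letter to each level $i$ of $\Sat$. If $i$ is marked, the letter is $\tau(K_i,c_i)$. Otherwise it is the largest $m\le N$ such that $md\le c_i$ for some $d>0$ in $K_i$. Reading the levels upwards gives a word.

We first show that this word is not forbidden. Otherwise a subword, at levels $i_1<\cdots<i_r=\tp$, belongs to $W_\phi$. We instantiate its rule, taking $C_j=U_{i_j}$ for $j<r$ and recalling that $w(\bot)=c_\tp$. In (2) we use the formula and multisets that witness that $i_j$ is marked. In (3) and (4) we use $R$-multisets representing the required elements of $K_{i_j}$, as in Proposition \ref{prop:exact}(ii).

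We check that the component of each strict condition is in $\Sat$, and that the component of each other condition is not. For the first two conditions of (2) this is the choice of witnesses. For the last condition of (2), suppose that $C_j\prec A\odot B$. Then $A\odot B\in R$ by (a), and its level is at most $i_j$ by Lemma \ref{lem:lev}(iii). So $w(A\odot B)\le c_{i_j}=w(C_j)$, contradicting Proposition \ref{prop:exact}(i). All remaining conditions involve only $R$-multisets and hold for $w$, so Proposition \ref{prop:exact}(i) applies to them directly. This instance of the rule therefore contradicts Lemma \ref{lem:clos}.

So the word is realised by a tower $T'$ in which $\phi$ is valid. Let $h(i)$ be the level of $T'$ corresponding to $i$, and let $(K',u')$ be the layer at $h(i)$. We choose $u_i$ so that $\tau(K_i,u_i)\subseteq\tau(K',u')$.
\begin{itemize}
\item If $i$ is marked, take $u_i=c_i$.
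\item If $i$ is unmarked and $(K',u')$ is large, take $u_i=\infty$ and use Lemma \ref{lem:size}(i).
\item Let $i$ be unmarked, with letter $m$, and suppose that $(K',u')$ is not large. By Lemma \ref{lem:size}(ii), $(0,u']=\{d',\ldots,m'd'\}$ with $m\le m'<N$. Since $m<N$, the same lemma gives $(0,c_i]=\{d,\ldots,md\}$ in $K_i$. This interval contains the generators $w(R_i)$, so $K_i=\mathbb{Z}d$. Take $u_i=m'd\ge c_i$. The two layers then have the same type.
\end{itemize}
This defines a completion, and $\phi$ is valid in it by Lemma \ref{lem:transfer}. \qed

\begin{theorem}[Calculi for All Extensions]\label{thm:ext}
For every axiomatic extension $\LL$ of \BL\ there is a set of analytic rules, sound in all $\LL$-towers, whose addition to \HBL\ gives a calculus deriving exactly the hypersequents $G$ with $\models_\LL G$. If $\LL$ is finitely axiomatisable, the set can be taken finite.
\end{theorem}
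\pf If $\LL$ is finitely axiomatisable, let $\phi$ be the $\odot$-product of its extra axioms. Add $(\bot^+)$ and the rules of the words in $W_\phi$. Soundness is Proposition \ref{prop:rulesound}, and completeness follows from Propositions \ref{prop:completion} and \ref{prop:truth}.

In general, enumerate the axioms of $\LL$ and let $\phi_k$ be the product of the first $k$. Add $(\bot^+)$ and the rules for all the sets $W_{\phi_k}$. These rules are sound in all $\LL$-towers. Given an underivable hypersequent, form $\Sat$. Proposition \ref{prop:completion} gives, for each $k$, a completion $T_k$ in which $\phi_k$ is valid. These towers have the same finitely many levels and the same groups. Passing to a subsequence, we may assume that at each level either the bound is constant, or the group is cyclic and the bounds tend to infinity.

Let $T$ be the completion with the constant bound in the first case and $\infty$ in the second. Fix $j$. For all sufficiently large $k$ in the subsequence, $\phi_j$ is valid in $T_k$, and the layers of $T_k$ at levels of the second kind are large with respect to $\phi_j$. So $\phi_j$ is valid in $T$ by Lemmas \ref{lem:size}(i) and \ref{lem:transfer}. Thus $T$ is an $\LL$-tower, and Proposition \ref{prop:truth} applies. \qed

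Cut is admissible in all these calculi, again because it is sound.

\begin{corollary}
Each of the following logics has a cut-free hypersequent calculus with finitely many rules, all analytic: (1) the logic of any class of continuous t-norms; (2) any axiomatic extension of \Luk.
\end{corollary}
\pf The logic of a single continuous t-norm is finitely axiomatisable \cite{EGM}, and the logic of a class is the logic of a finite class \cite{Han}. The intersection of finitely many finitely axiomatisable extensions of \BL\ is axiomatised by the (definable) disjunction of their axioms, taken in disjoint variables. The logics in (2) are finitely axiomatisable by \cite{Kom}. \qed

\subsection{Necessity of Finite Axiomatisability}

The hypothesis for finiteness in Theorem \ref{thm:ext} cannot be weakened, even if non-analytic rules are allowed.

\begin{lemma}\label{lem:bounded}
For each rule there is a finite set of instances such that, if the rule is unsound in a tower, then one of these instances fails to preserve truth under some valuation in that tower.
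\end{lemma}
\pf Suppose that a valuation makes the premises of an instance true and its conclusion false. The side hypersequent is false and may be omitted. What matters is then the values in $A(T)$ of the formula metavariables and the values $x_j\in M(T)$ of the multiset metavariables. It suffices to replace each $x_j$ by a sum of boundedly many elements of $A(T)$. We can then use instances in which metavariables are replaced by distinct variables, or by lists of them of bounded length.

If $x_j=0$, or its level has bound $\infty$, then $x_j\in A(T)$ already. Consider a level $i$ with $u_i\neq\infty$, and let $J$ be the set of $j$ with $\ell(x_j)=i$. For $j\in J$, since $x_j$ is a finite sum of elements of $A(T)$, we can write $x_j=k_ju_i+r_j$ with $k_j\in\mathbb{N}$ and $0<r_j\le u_i$. Changing the vector $k=(k_j)_{j\in J}$ alters no level, and can affect the truth only of components whose highest level is $i$.

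By (\ref{eq:pi}), the truth of such a component is decided by the sign of $g(k)u_i+t$. Here $g$ is an integer linear form determined by the component and $J$, the element $t$ is independent of $k$, and $|t|\le eu_i$, where $e$ is the largest number of entries in a component of the rule. So the sign depends on $k$ only through $g(k)$ truncated to the interval $[-e-1,e+1]$.

For each of the finitely many possible sets $J$, these truncated values divide $\mathbb{N}^J$ into finitely many classes. Fix a representative of each class, independently of the tower. Replacing $k$ by its representative at each level gives the required bound. \qed

\begin{theorem}[Converse]\label{thm:conv}
Let $\LL$ be an axiomatic extension of \BL. Suppose that finitely many rules, sound in all $\LL$-towers, derive $\vdash\phi$ for every theorem $\phi$ of $\LL$. Then $\LL$ is finitely axiomatisable.
\end{theorem}
\pf Let $\LL_k$ be the extension of \BL\ by the first $k$ axioms of $\LL$. If the rules are sound in all $\LL_k$-towers for some $k$, then every theorem of $\LL$ is a theorem of $\LL_k$, and we are done.

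Otherwise, by Lemma \ref{lem:bounded}, one fixed instance of one rule fails in an $\LL_k$-tower $T_k$ for infinitely many $k$. Take a nonprincipal ultraproduct over these $k$. The ultraproducts of the sets of levels, the groups and the bounds form a tower $T$, whose monoid and algebra are the ultraproducts of the $M(T_k)$ and the $A(T_k)$. By \L o\'s's theorem, $T$ is an $\LL$-tower in which the instance fails, a contradiction. \qed

\section{Discussion}

Metcalfe, Olivetti and Gabbay \cite{MOG} showed that \Luk\ has a finite analytic hypersequent calculus. Theorems \ref{thm:bl}, \ref{thm:ext} and \ref{thm:conv} show that \Luk\ shares this property with \BL\ and with precisely the finitely axiomatisable extensions of \BL, provided that rules are required to be sound in the towers of the logic. Compared with \cite{BM,Vet}, our calculi need no additional relation symbols or connectives, and every step of a derivation is an instance of a fixed schema.

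Ordinal sums also underlie those earlier calculi, and the monoids $M(T)$ are sums of cancellative hoops of the kind studied in \cite{Vet}. A left implication rule with an extra premise already appears for product logic in \cite{MOGp} and in the uniform rules of \cite{CFM}. The particular premise $\Delta\vdash A$, together with $(LV)$ and $(\odot,l)$, is what allows us to do without strict sequents. There is no conflict with the limits of the method of \cite{CGT}, because our comma is not interpreted by $\odot$.

Two limitations should be noted. First, $(LV)$ and $(\limp,l)$ move formulae from the right of a component to the left, so \HBL\ has the subformula property but does not preserve polarity. In particular, $(LV)$ permits a limited form of cancellation for formulae already present in its conclusion. Completeness of $\HBL_r$ shows that implications need never be moved in this way, so for the language $\{\limp,\bot\}$ of \cite{MOG} only atoms are moved. We have not obtained the same for $\odot$-formulae.

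Second, we have not given terminating or single sequent versions of our calculi, as \cite{MOG} does for \Luk. For proof search in \BL\ the invertible rules of \cite{BM} remain the better tool. The rules produced by Definition \ref{def:rule} can also be large, and it would be useful to find economical ones for particular t-norms.

\end{document}
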